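\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\singu}{\mathrm{sing}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
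\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{notation}[thm]{Notation}

\title{A Lie-theoretic version of the Lipman-Zariski conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a Lie algebra of vector fields on a normal complex space $X$ that spans the tangent space outside a set of codimension at least two. If $L$ is solvable, of any dimension, or if $\dim L=\dim X$, then $X$ is smooth. A Lie identity forces smoothness in this way if and only if it fails in $\fsl_2$. On a singular surface with locally free tangent sheaf, every Lie algebra generating that sheaf is dense in the formal vector fields at each smooth point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Lipman-Zariski conjecture~\cite{Lip65} predicts that local freeness of the tangent sheaf characterises the smooth points of a complex variety. A recent preprint~\cite{OAI26} presents a two-dimensional counterexample. By a theorem of J\"order~\cite[Thm.~1.1]{Joe14}, the prediction is correct if the tangent sheaf has a basis of commuting vector fields. We show that much weaker conditions on the Lie bracket suffice, and that local freeness need not be assumed.

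Let $X$ be a connected normal complex space and $L\subset\Gamma(X,T_X)$ a complex Lie subalgebra, possibly of infinite dimension. Write $X_L$ for the set of smooth points at which the values of $L$ span the tangent space. We call $L$ \emph{transitive in codimension one} if the analytic set $X\setminus X_L$ has codimension at least two. This holds, for instance, if $L$ generates the sheaf $T_X$. The \emph{isotropy algebra} $L_p$ consists of the elements of $L$ that vanish at $p$.

\begin{thm}[Smoothness criterion]\label{thm-main}
Let $X$ be a connected normal complex space and $L$ a Lie algebra of vector fields on $X$ that is transitive in codimension one. Assume one of the following.
\begin{enumerate}
\item\label{it-solv} $L$ is solvable.
\item\label{it-frame} $\dim L=\dim X$.
\item\label{it-red} More generally, $L$ has a solvable ideal $\fr$ such that $\fs=L/\fr$ is finite-dimensional and semisimple, possibly zero, and for some $p\in X_L$ the adjoint action of $L_p$ on $\fs$ is completely reducible.
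\end{enumerate}
Then $X=X_L$. In particular, $X$ is smooth.
\end{thm}

J\"order's theorem is the case where $L$ is abelian and spanned by a basis of $T_X$. Conditions~(\ref{it-solv}) and~(\ref{it-frame}) are sharp. Indeed, $L=\fsl_2$ is transitive off the vertex of the quadric cone $X=\bC^2/\{\pm1\}$, and $\dim L=\dim X+1$. Here $L_p$ is spanned by a nilpotent element, so complete reducibility cannot be dropped from~(\ref{it-red}). The theorem determines exactly which identities can take the place of $[v,w]=0$.

\begin{cor}[Identities that force smoothness]\label{cor-identities}
For a complex Lie polynomial $P$ the following are equivalent.
\begin{enumerate}
\item $P$ does not vanish identically on $\fsl_2$.
\item A connected normal complex space is smooth whenever it carries a Lie algebra of vector fields that is transitive in codimension one and satisfies the identity $P=0$.
\end{enumerate}
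\end{cor}

More can be said when $T_X$ is locally free. A basis $v_1,\dots,v_n$ of $T_X$ has structure functions $c_{ij}^k$, given by $[v_i,v_j]=\sum_kc_{ij}^kv_k$. As in Cartan's equivalence problem, the \emph{rank} of the basis is the maximal number of functionally independent functions among the $c_{ij}^k$ and their iterated derivatives along $v_1,\dots,v_n$.

\begin{cor}[Bases of small rank, affine structures]\label{cor-bases}
A connected normal complex space $X$ is smooth in each of the following cases.
\begin{enumerate}
\item\label{it-rank} $T_X$ has a basis of rank at most one.
\item\label{it-affine} $T_X$ is locally free and $T_{X_\sm}$ has a flat torsion-free holomorphic connection.
\end{enumerate}
\end{cor}

\begin{thm}[The surface case]\label{thm-surface}
Let $X$ be a connected normal surface whose tangent sheaf is locally free and generated by a Lie algebra $L$ of vector fields. If $X$ is singular, then for all $p\in X_\sm$ and $k\geq0$, every $k$-jet of a vector field at $p$ is the $k$-jet of an element of $L$.
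\end{thm}

Granting the example in~\cite{OAI26}, which none of our proofs uses, the rank bound and Theorem~\ref{thm-surface} are optimal too. The product of that surface with $\bC^{n-2}$ has a basis of rank two. On surfaces with locally free tangent sheaf, an identity of a generating Lie algebra then forces smoothness precisely if it fails for polynomial vector fields on $\bC^2$. In higher dimension we have no such complete answer. In particular, we could not decide whether $X$ is smooth if $T_X$ is locally free and generated by an \emph{arbitrary} finite-dimensional Lie algebra.

The proofs rest on the following extension theorem. Each of its two parts contains J\"order's result that closed $1$-forms extend~\cite[Prop.~1.2]{Joe14}.

\begin{prop}[Extension of systems of $1$-forms]\label{prop-extension}
Let $X$ be a normal complex space.
\begin{enumerate}
\item\label{it-flat} Let $\omega$ be a square matrix of holomorphic $1$-forms on $X_\sm$ with $d\omega+\omega\wedge\omega=0$. Then $\omega$ extends to every resolution of $X$.
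\item\label{it-linear} Let $\alpha$ be a column of holomorphic $1$-forms on $X_\sm$ with $d\alpha=\theta\wedge\alpha+\eta$, where the matrix $\theta$ of $1$-forms and the column $\eta$ of $2$-forms extend to every resolution. Then so does $\alpha$.
\end{enumerate}
\end{prop}

\begin{notation}
A holomorphic form on $X_\sm$ \emph{extends} if its pull-back to a resolution of singularities $\pi:\tilde X\to X$ is holomorphic on all of $\tilde X$. This property is local on $X$ and independent of $\pi$. We often omit pull-backs from the notation. If $U\subset X_\sm$ is the complement in $X$ of an analytic set of codimension at least two, then functions and vector fields on $U$ are tacitly continued to $X$, and forms to $X_\sm$. The Lie derivative along a vector field $v$ is written $\sL_v$. For local flows of vector fields on complex spaces we refer to~\cite{Kau65}.
\end{notation}

\subsection*{Previous results}
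The closest results are those of J\"order and of Oeljeklaus and Richthofer~\cite{OR88}, whose Corollary~2 implies J\"order's theorem for isolated singularities. We claim no novelty for finite-dimensional $L$ at isolated singularities. Bergner~\cite{Ber21} studies commuting logarithmic vector fields. Corr\^ea~\cite{Cor26} shows that on a singular surface every member of a basis of $T_X$ defines a dicritical foliation. Under hypotheses on the singularities the conjecture is known in many cases, see for example~\cite{SvS85,Fle88,Kal11,Dru14,GK14,Gra21,BG20}.

Several of our tools are borrowed. The reduction to surfaces in Lemma~\ref{lem-reduction} is a variant of arguments in~\cite{Fle88,Joe14}. Lemma~\ref{lem-log} is known, see~\cite{Wah85,GK14}, and Lemma~\ref{lem-linear} is related to~\cite[Cor.~1.4]{SvS85}. Lemma~\ref{lem-flag} is in the spirit of Wahl's local Chern classes~\cite{Wah93}. Lemma~\ref{lem-residue} is a local form of the residue formula for logarithmic connections~\cite{Oht82}. The passage from extension to smoothness in Lemma~\ref{lem-smooth} follows~\cite[(1.6)]{SvS85} and~\cite{Gra21}.

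\section{Extension of systems of differential forms of degree $1$}

We reduce Proposition~\ref{prop-extension} to a statement on surfaces. There, part~(\ref{it-linear}) follows by inspecting leading terms. For part~(\ref{it-flat}) we use a Chern number to bound the discrepancy between the trivial bundle and Deligne's extension. The bound is uniform in the connection, and applying it to tensor powers shows that the two bundles coincide.

\begin{notation}\label{not-pair}
A \emph{negative pair} $(S,C)$ consists of a smooth complex surface $S$ and a compact simple normal crossing curve $C=\bigcup_iC_i\subset S$ with negative definite intersection matrix. Every non-zero effective divisor $D$ supported on $C$ has a component $C_i$ with $D\cdot C_i<0$. By~\cite[p.~367]{Gra62}, negative definiteness is equivalent to the connected components of $C$ being contractible to points of a normal surface.
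\end{notation}

\begin{lem}\label{lem-reduction}
Let $X$ be normal and let $\beta_1,\dots,\beta_m$ be holomorphic $1$-forms on $X_\sm$, not all of which extend. After shrinking $X$, there are a resolution $\pi:\tilde X\to X$, a negative pair $(S,C)$ and a holomorphic map $g:S\to\tilde X$ with the following properties. The preimage of $X_\sm$ is dense in $S$, the forms $g^*\beta_j$ are meromorphic on $S$ and holomorphic on $S\setminus C$, and one of them is not holomorphic on $S$.
\end{lem}

\begin{proof}
Let $n=\dim X$. After shrinking, choose $\pi$ to be an isomorphism over $X_\sm$, with $\tilde X$ closed in some $X\times\bP^M$. The $\beta_j$ are meromorphic on $\tilde X$ by~\cite[Lem.~2.2]{Joe14}. Let $P\neq\emptyset$ be the union of their polar divisors, and put $Z=\pi(P)\subset X_\singu$. Shrinking $X$ around a smooth point of $Z$, we find a map $p:X\to\bC^s$, with $s\leq n-2$, that sends $Z$ biholomorphically onto an open set. Outside a nowhere dense analytic subset $P'\subset P$, the divisor $P$ is smooth, with local equation $t$, and some $t^r\beta_j$ with $r>0$ is a holomorphic section of $\Omega^1_{\tilde X}$ without zeros.

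Consider the sections
\[
(p\circ\pi-z,\ \ell_1,\dots,\ell_{n-s-2})\quad\text{of}\quad \sN=\sO_{\tilde X}^{\oplus s}\oplus\sO_{\tilde X}(1)^{\oplus(n-s-2)},
\]
where $z\in p(Z)$ and the $\ell_k$ are linear forms on $\bP^M$. The value at any given point depends submersively on these parameters. By Sard's theorem, almost every such section is transverse to zero, both on $\tilde X$ and on the strata of smooth stratifications of $\pi^{-1}(X_\singu)$ and $P'$. Its zero set $S$ is then a smooth surface with conormal bundle $\sN^*|_S$. It meets $\pi^{-1}(X_\singu)$ in dimension at most one and $P'$ in a discrete set.

The fibres of $P\to Z$ are projective of dimension at least $n-s-1$. Hence $C=S\cap P$ is a non-empty compact curve, mapped to a point by $\pi$. As $\pi|_S$ is proper and injective on a dense open set, $C$ has negative definite intersection matrix.

Since $C\not\subset P'$, some $\beta_j$ has a pole as a section of $\Omega^1_{\tilde X}|_S$. Suppose that its image in $\Omega^1_S$ is holomorphic. By the conormal sequence, its polar part is then a non-zero section of $\sN^*|_S\otimes\sO_S(*C)/\sO_S$. So $\sM(*C)/\sM$ has a non-zero section, where $\sM=\sO_S$ or $\sM=\sO_S(-1)$. Let $D$ be its polar divisor and $C_i\subset D$ a component with $D\cdot C_i<0$. The leading coefficient along $C_i$ is a non-zero section of $\sM(D)|_{C_i}$, a line bundle of negative degree. This is absurd, so $\beta_j$ has a pole as a form on $S$. It remains to blow up points of $C$ until its total transform has simple normal crossings.
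\end{proof}

In the next five lemmas, $(S,C)$ is a negative pair.

\begin{lem}\label{lem-log}
Every global section of $\Omega^1_S(\log C)$ is holomorphic.
\end{lem}

\begin{proof}
The residue along the compact curve $C_j$ is a constant $r_j$. The residue sequence gives $\sum_jr_jc_1(\sO_S(C_j))=0$ in $H^1(S,\Omega^1_S)$. Thus $\sum_jr_jC_j\cdot C_i=0$ for all $i$, and all $r_j$ vanish.
\end{proof}

\begin{lem}\label{lem-linear}
Let $\alpha$ be a column of meromorphic $1$-forms on $S$, holomorphic off $C$. If $d\alpha=\theta\wedge\alpha+\eta$ with $\theta$ and $\eta$ holomorphic on $S$, then $\alpha$ is holomorphic.
\end{lem}

\begin{proof}
Let $D\geq0$ be the smallest divisor such that the entries of $\alpha$ lie in $\Omega^1_S(\log C)(D)$. By Lemma~\ref{lem-log} it suffices to show that $D=0$. Otherwise pick a component $C_i\subset D$, of multiplicity $r>0$, with $D\cdot C_i<0$. In coordinates near a general point of $C_i=\{t=0\}$ write $\alpha=t^{-r}(a\,dt/t+b\,dz)$. The residues of the entries of $\alpha$ are global sections of $\sO_S(D)|_{C_i}$, so $a|_{t=0}=0$. We have
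\[
t^rd\alpha=(t\,\partial_tb-rb-\partial_za)\,\frac{dt}{t}\wedge dz,
\]
whereas the coefficient of $\frac{dt}{t}\wedge dz$ in $t^r(\theta\wedge\alpha+\eta)$ vanishes for $t=0$. Therefore $b|_{t=0}=0$, contradicting the minimality of $D$.
\end{proof}

\begin{notation}\label{not-q}
Let $V$ be a holomorphic vector bundle on $S$ with meromorphic sections $u_1,\dots,u_N$ that form a holomorphic frame on $S\setminus C$. Write $\kappa=2\pi\sqrt{-1}$ and
\[
q(V)=\kappa^{-2}\int_S\tr(\Theta\wedge\Theta),
\]
where $\Theta$ is the curvature of a $C^\infty$ connection on $V$ for which the $u_a$ are parallel outside a compact set. By Stokes' theorem, $q(V)$ does not depend on the connection. Let $V_a\subset V$ be the saturated subsheaf determined by $u_1,\dots,u_a$, and let $d_{a,i}$ be the order along $C_i$ of $u_a$ as a meromorphic section of $V_a/V_{a-1}$. Put $D_a=\sum_id_{a,i}C_i$.
\end{notation}

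\begin{lem}\label{lem-flag}
The number $q(V)$ is an integer, and $q(V)\leq\sum_aD_a^2$.
\end{lem}

\begin{proof}
The $V_a$ define a meromorphic section of the flag bundle of $V$. It becomes holomorphic after a sequence $\rho$ of blow-ups of points over $C$. The resulting flag of subbundles of $\rho^*V$ has graded pieces $\sO(D_a')$, where $D_a'$ is the divisor of $u_a$ and $\rho_*D_a'=D_a$. Choose a $C^\infty$ splitting of this flag that is given by the $u_a$ outside a compact set. Computing with a diagonal connection, we obtain $q(V)=q(\rho^*V)=\sum_a(D_a')^2\leq\sum_aD_a^2$.
\end{proof}

\begin{lem}\label{lem-residue}
If $V$ has a holomorphic connection $\nabla$ with logarithmic poles along $C$ and residues $R_i\in\operatorname{End}(V|_{C_i})$, then
\[
q(V)=\sum_iC_i^2\,\tr(R_i^2)+2\sum_{i<j}\ \sum_{y\in C_i\cap C_j}\tr(R_iR_j)(y).
\]
\end{lem}

\begin{proof}
Note that $\tr(R_i^2)$ is constant, as $C_i$ is compact. Cover $C$ by finitely many charts $U_\lambda$ on which $V$ has holomorphic connections $\nabla_\lambda$, and put $\omega_\lambda=\nabla-\nabla_\lambda$. Choose $\varphi_\lambda\in C^\infty_c(U_\lambda)$ with $\sum\varphi_\lambda=1$ near $C$, and let $A=\sum\varphi_\lambda\omega_\lambda$. Then $\nabla'=\nabla-A$ is a $C^\infty$ connection on $V$ whose curvature has no $(0,2)$-part. Its $(1,1)$-part $\Theta$ is $\bar\partial$-closed, has compact support, and equals $-\bar\partial A$ off $C$.

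Outside a compact set $K$ we have $\nabla'=d+\omega$ in the frame $(u_a)$, with $\omega$ holomorphic. Replace it there by $d+\chi\omega$, where $\chi\in C_c^\infty(S)$ equals $1$ near $K$. The new $(1,1)$-curvature outside $K$ is $\bar\partial\chi\wedge\omega$, which has square zero. Hence $\kappa^2q(V)=\int_S\tr(\Theta\wedge\Theta)$. Off $C$ the integrand equals $-d\tr(A\wedge\Theta)$, and $A$ has logarithmic poles with residues $R_i$. Stokes' theorem gives
\begin{equation}\label{eq-stokes}
\kappa\,q(V)=\sum_i\int_{C_i}\tr(R_i\Theta).
\end{equation}

Fix $i$ and let $t_\lambda$ be an equation of $C_i$ in $U_\lambda$. Let $\tau_\lambda$ be the pull-back to $C_i$ of $\omega_\lambda-R_i\,dt_\lambda/t_\lambda$, where $R_i$ is continued holomorphically off $C_i$ in any way. This form has logarithmic poles at the points $y\in C_i\cap C_j$, with residues $R_j(y)$. Near $C\cap U_\mu$ we have $\Theta=\bar\partial\sum_\lambda\varphi_\lambda(\omega_\mu-\omega_\lambda)$. So on $C_i\cap U_\mu$, away from the double points of $C$,
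\[
\tr(R_i\Theta)=-\bar\partial\sum_\lambda\varphi_\lambda\tr(R_i\tau_\lambda)+\tr(R_i^2)\cdot\bar\partial\sum_\lambda\varphi_\lambda\,d\log(t_\mu/t_\lambda).
\]
By Stokes' theorem, the first term integrates over $C_i$ to $\kappa\sum_{j\neq i}\sum_y\tr(R_iR_j)(y)$. The last factor of the second term is the curvature of a connection on $\sO_S(-C_i)|_{C_i}$, so its integral is $\kappa\,C_i^2$. Substituting in~(\ref{eq-stokes}) yields the formula.
\end{proof}

\begin{lem}\label{lem-flat}
Let $\omega$ be an $N\times N$ matrix of holomorphic $1$-forms on $S\setminus C$ with $d\omega+\omega\wedge\omega=0$. Then $\omega$ is holomorphic on $S$.
\end{lem}

\begin{proof}
Let $u_1,\dots,u_N$ be the standard frame of $\sO_{S\setminus C}^N$ and $\nabla=d+\omega$. By~\cite[Prop.~II.5.4]{Del70}, this flat bundle has a unique extension to a vector bundle $V$ on $S$ on which $\nabla$ has logarithmic poles and all eigenvalues of the residues $R_i$ have real part in $[0,1)$. Near a smooth point of $C=\{t=0\}$ there is a frame of $V$ in which $\nabla=d+R\,dt/t$ with $R$ constant.

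Let $\rho:S\to S_0$ contract $C$. By normality, the coherent sheaf $\rho_*V$ is contained in $\sO_{S_0}^N$, and the quotient is supported on the finite set $\rho(C)$. So the $u_a$ are meromorphic sections of $V$, and Notation~\ref{not-q} applies. We will show that they form a frame of $V$. Then $\omega$ is logarithmic, and Lemma~\ref{lem-log} finishes the proof.

\medskip
\textsl{Step 1: a uniform bound.} Let $h_i$ be the Euclidean norm of the vector of imaginary parts of the eigenvalues of $R_i$. Then $\re\tr(R_i^2)\leq N-h_i^2$. At $y\in C_i\cap C_j$ the two residues commute and can be triangularised simultaneously. The real parts of their eigenvalues are non-negative, so $\re\tr(R_iR_j)(y)\geq-h_ih_j$. Since $C_i^2<0$, Lemmas~\ref{lem-flag} and~\ref{lem-residue} give
\[
\sum_aD_a^2\ \geq\ q(V)\ \geq\ N\sum_iC_i^2-\Bigl(\sum_ih_iC_i\Bigr)^2\ \geq\ N\sum_iC_i^2.
\]
By negative definiteness there is a constant $c$, \emph{depending only on $(S,C)$}, such that
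\begin{equation}\label{eq-bound}
\frac1N\sum_ad_{a,i}^2\leq c\quad\text{for all }i.
\end{equation}

\medskip
\textsl{Step 2: an adapted basis.} Fix $i$ and a smooth point $y$ of $C$ on $C_i=\{t=0\}$. Let $K$ be the field of germs of meromorphic functions at $y$, with the valuation $\ord=\ord_t$ and valuation ring $K^\circ$. Choose a frame $e_1,\dots,e_N$ of $V$ near $y$ in which $R$ is in Jordan form, with diagonal entries $\lambda_a$. On $K^N$ define
\[
\nu\Bigl(\sum_af_ae_a\Bigr)=\min_a\,(\ord f_a+\re\lambda_a).
\]
The $K^\circ$-lattice spanned by $V$ is $\Lambda=\{\nu\geq0\}$. Call a $K$-basis $(b_a)$ \emph{orthogonal} if $\nu(\sum f_ab_a)=\min(\ord f_a+\nu(b_a))$ for all $f_a\in K$. An orthogonal basis remains orthogonal if a non-zero vector $\sum f_ab_a$ replaces a $b_a$ at which this minimum is attained. Starting from $(e_a)$, we thus obtain an orthogonal basis with
\[
b_a\in u_a+Ku_1+\dots+Ku_{a-1}.
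\]
Namely, at the $a$-th stage expand $u_a$ in the current basis, delete its components along $b_1,\dots,b_{a-1}$, and exchange the result $b_a$ for one of the remaining $e$'s. Put $\mu_a=\nu(b_a)$.

\medskip
\textsl{Step 3: tensor powers.} For $I=(a_1,\dots,a_m)$ write $e_I=e_{a_1}\otimes\dots\otimes e_{a_m}$ and $\lambda_I=\sum_k\lambda_{a_k}$, and define $u_I$, $b_I$, $\mu_I$ likewise. The matrix induced by $R$ on the $m$-th tensor power preserves the span of the $e_I$ with any given value of $\lambda_I$. Hence the sections $t^{-\lfloor\re\lambda_I\rfloor}e_I$ form a frame of Deligne's extension of the $m$-th tensor power of $\nabla$. Its lattice is therefore $\{\nu_m\geq0\}$, where $\nu_m(\sum f_Ie_I)=\min(\ord f_I+\re\lambda_I)$. We also have $\nu_m(\sum f_Ib_I)=\min(\ord f_I+\mu_I)$: expanding the $b_I$ in the $e_I$ gives one inequality, and the reverse expansion gives the other. So this lattice has the basis $t^{-\lfloor\mu_I\rfloor}b_I$.

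Order the indices $I$ lexicographically. Then $b_I-u_I$ is a combination of the $u_J$ with $J<I$, and consequently $d_{I,i}=\lfloor\mu_I\rfloor$. Applying~(\ref{eq-bound}) to the tensor power, we find
\[
\frac mN\sum_a\mu_a^2+m(m-1)\Bigl(\frac1N\sum_a\mu_a\Bigr)^2=\frac1{N^m}\sum_I\mu_I^2\leq 2c+2.
\]
As $m$ is arbitrary, all $\mu_a$ vanish. Thus $(b_a)$ is a basis of $\Lambda$, and $u_1=b_1\in\Lambda$. The numbering of the $u_a$ was arbitrary, so every $u_a$ lies in $\Lambda$. The change from $(b_a)$ to $(u_a)$ has determinant one, so $(u_a)$ is a basis of $\Lambda$ as well. This holds for all $i$. The $u_a$ therefore form a frame of $V$ outside a finite set, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-extension}]
Suppose that some entry of $\omega$, respectively $\alpha$, does not extend, and apply Lemma~\ref{lem-reduction} to the family of all entries. The differential equations persist on $S$, and $g^*\theta$ and $g^*\eta$ are holomorphic. This contradicts Lemma~\ref{lem-flat}, respectively Lemma~\ref{lem-linear}.
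\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

We begin with two standard observations.

\begin{lem}\label{lem-smooth}
Let $X$ be normal of dimension $n$. Let $v_1,\dots,v_k$ be vector fields on $X$, and let $\alpha_1,\dots,\alpha_k$ be $1$-forms on $X_\sm$ that extend and satisfy $\alpha_i(v_j)=\delta_{ij}$. If $k=n$, or if $(n,k)=(2,1)$, then $X$ is smooth.
\end{lem}

\begin{proof}
The exceptional set of the functorial resolution is a simple normal crossing divisor, and vector fields on $X$ lift to vector fields tangent to each of its components, see~\cite[Thm.~3.45]{Kol07} and~\cite[Thm.~4.2]{GK14}. If $X$ is singular, there is such a component $E$. The relations $\alpha_i(v_j)=\delta_{ij}$ hold on the resolution, so the $v_j$ are independent at every point of $E$. This is impossible for $k=n$. If $(n,k)=(2,1)$, then $E$ is a compact curve and $\sL_{v_1}$ defines a holomorphic connection on its normal bundle. This contradicts $E^2<0$.
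\end{proof}

\begin{lem}\label{lem-subbundle}
Let $W$ be the tangent bundle of $X_L$ or one of its jet bundles. A subsheaf of $W$ generated by an $L$-stable space of global sections is a subbundle.
\end{lem}

\begin{proof}
The subsheaf is coherent and stable under $\sL_v$ for $v\in L$. Locally choose a frame $v_i\in L$ of the tangent bundle, with dual frame $\alpha_i$. Then $\sum\alpha_i\otimes\sL_{v_i}$ is a holomorphic connection on the quotient sheaf, which is therefore locally free.
\end{proof}

Conditions~(\ref{it-solv}) and~(\ref{it-frame}) of the theorem imply~(\ref{it-red}). In the first case take $\fr=L$. In the second case $L_p=0$, and we take the radical. So assume~(\ref{it-red}) and fix $x\in X$. We must show that $x$ lies in $U=X_L$, and we may shrink $X$ to connected neighbourhoods of $x$. By normality, $U$ remains connected. By Lemma~\ref{lem-subbundle}, the derived algebras $\fr^{(j)}$ span $L$-invariant subbundles
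\[
T_U\supset F_0\supset F_1\supset\cdots,\qquad F_j=0\text{ for }j\gg0.
\]

\begin{claim}\label{claim-free}
It suffices to prove $x\in U$ when $L$ is transitive in codimension one and has a solvable ideal $\fr$ with the following property: an element of $L$ that is tangent to $F_0$ at one point of $U$ is tangent to $F_0$ everywhere.
\end{claim}

\begin{proof}
The kernel of the surjection $\fs\otimes\sO_U\to T_U/F_0$ is a subbundle whose fibre $\fh_p$ is the image of $L_p$ in $\fs$. It defines a map $\gamma:p\mapsto\fh_p$ from $U$ to a Grassmannian of $\fs$. If $\sum f_a\xi_a$, with $\xi_a\in\fs$, is a local section of the kernel and $v\in L$, then so is $\sum v(f_a)\xi_a+\sum f_a[v,\xi_a]$. In other words, $d\gamma_p(v)=-\ad v\in\operatorname{Hom}(\fh_p,\fs/\fh_p)$. Thus $\gamma$ maps flow lines of $L$ into orbits of the adjoint group $G$ of $\fs$, and $\gamma(U)$ lies in a single orbit $O$.

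We check that $O$ is affine. Every $\fh\in O$ acts completely reducibly on $\fs$. So $[\fh,\fh]$ is semisimple, and the normaliser of $\fh$ is $\fn=[\fh,\fh]\oplus\fs^{\fh}$, where $\fs^{\fh}$ is the centraliser. The decomposition $\fs=\fs^{\fh}\oplus[\fh,\fs]$ is orthogonal for the Killing form of $\fs$, and this form is non-degenerate on $[\fh,\fh]$ by Cartan's criterion. Hence it is non-degenerate on $\fn$. The stabiliser of $\fh$ in $G$ therefore has trivial unipotent radical, and $O$ is affine.

Consequently $\gamma$ extends to a holomorphic map $X\to O$. Let $\fh=\gamma(x)$ and $X'=\gamma^{-1}(\fh)$, and choose $w_1,\dots,w_l\in L$ that map to a basis of $\fs/\fn$. Their flows identify a neighbourhood of $x$ in $X$ with the product of a neighbourhood of $x$ in $X'$ and a polydisc. These flows preserve $X_\sm$ and the coherent sheaf generated by $L$, hence also $U$. So $X'$ is normal near $x$, and the complement of $U'=U\cap X'$ has codimension at least two in $X'$.

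The preimage $L'\subset L$ of $\fn$ contains $\fr$. It is tangent to $X'$ and spans $T_pX'=\ker d\gamma_p$ at each $p\in U'$. Since $\fh_p=\fh$ for all $p\in U'$, the restrictions of $L'$ and $\fr$ to $X'$ have the property in the claim. Finally, if $X'$ is smooth at $x$ and $L'$ spans $T_xX'$, then $x\in U$.
\end{proof}

From now on we work under the hypotheses of Claim~\ref{claim-free}.

\begin{claim}\label{claim-induction}
Let $j\geq0$. After shrinking $X$, there are $v_1,\dots,v_k\in L$ that form a frame of $T_U/F_j$ and whose dual forms $\alpha_1,\dots,\alpha_k\in\Gamma(U,(T_U/F_j)^*)\subset\Gamma(U,\Omega^1_U)$ extend.
\end{claim}

\begin{proof}
\textsl{Start of induction.} The elements of $L$ tangent to $F_0$ form an ideal. Let $\fg$ be the quotient. By hypothesis, $\fg\otimes\sO_U\to T_U/F_0$ is an isomorphism. Its inverse is a $\fg$-valued $1$-form $\omega$, which sends $v\in L$ to its class in $\fg$. For $v,w\in L$ we obtain $d\omega(v,w)=-[\omega(v),\omega(w)]$. In a faithful representation of $\fg$, which exists by Ado's theorem, this reads $d\omega+\omega\wedge\omega=0$. By Proposition~\ref{prop-extension}(\ref{it-flat}), $\omega$ extends. Any lift of a basis of $\fg$ thus settles the case $j=0$.

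\medskip
\textsl{Inductive step: choice of a frame.} Let $v_i$ and $\alpha_i$ be given for $j$. Put $\fa=\fr^{(j)}$ and $W=F_j/F_{j+1}$. We may assume that $W$ has rank $r>0$. After shrinking, finitely many elements of $\fa$ generate the sheaf $\sO_X\fa\subset T_X$. Let $\sigma_1,\dots,\sigma_m$ be the non-zero sections of $\det W$ obtained as wedge products of $r$ of these generators. They generate $\det W$. Since $\fa$ is an ideal, after shrinking again we have
\[
\sL_{v_i}\sigma_a=\sum_bc_{iab}\,\sigma_b\quad\text{with }c_{iab}\in\Gamma(X,\sO_X).
\]
Since $[\fa,\fa]$ is tangent to $F_{j+1}$, we have $\sL_w\sigma_a=0$ for $w\in\fa$. The quotients $\sigma_a/\sigma_b$ are therefore constant along $F_j$, that is,
\begin{equation}\label{eq-first-integral}
d(\sigma_a/\sigma_b)=\sum_iv_i(\sigma_a/\sigma_b)\,\alpha_i.
\end{equation}

These quotients are meromorphic on $X$ by Levi's theorem. Choose a projective resolution $\pi:\tilde X\to X$ on which $f=[\sigma_1:\dots:\sigma_m]$ is holomorphic, and view the $\sigma_a$ as sections of $\sM=f^*\sO(1)$. The $\alpha_i$ are holomorphic on $\tilde X$, so the formula
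\[
\nabla\sigma_a=\sum_i\alpha_i\otimes\sL_{v_i}\sigma_a=\sum_{i,b}c_{iab}\,\alpha_i\otimes\sigma_b
\]
defines a holomorphic connection on $\sM$ over $\{\sigma_a\neq0\}$. By~(\ref{eq-first-integral}) these connections agree on overlaps. Hence $\sM$ has degree zero on every compact curve, and $f$ is constant on the connected projective fibre $\pi^{-1}(x)$. Some $\sigma_a$ thus has no zero on this fibre and, after shrinking, no zero on $U$. Its factors $w_1,\dots,w_r\in\fa$ form a frame of $W$.

\medskip
\textsl{Inductive step: extension of the dual forms.} The $v_i$ and $w_a$ together form a frame of $T_U/F_{j+1}$. Its dual frame consists of the $\alpha_i$ and further forms $\beta_1,\dots,\beta_r$. The bundle $T_U$ is spanned by the $v_i$, the $w_b$ and the elements of $[\fa,\fa]$. Each $\beta_a$ takes constant values on these fields, so $d\beta_a(\xi,\xi')=-\beta_a([\xi,\xi'])$ for any two of them. This vanishes if one of the two lies in the ideal $[\fa,\fa]$, and also if both lie in $\fa$. Therefore
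\[
d\beta_a=\sum_{i,b}g_{aib}\,\alpha_i\wedge\beta_b+\sum_{i<i'}h_{aii'}\,\alpha_i\wedge\alpha_{i'},
\]
with coefficients holomorphic on $U$ and hence on $X$. By Proposition~\ref{prop-extension}(\ref{it-linear}), the $\beta_a$ extend.
\end{proof}

Now take $j$ with $F_j=0$. By Claim~\ref{claim-induction} and Lemma~\ref{lem-smooth}, $X$ is smooth at $x$. The $\alpha_i$ are then holomorphic at $x$, so the dual vector fields span $T_xX$. This proves Theorem~\ref{thm-main}.\qed

\section{Proof of Corollaries~\ref{cor-identities} and~\ref{cor-bases}}

\begin{proof}[Proof of Corollary~\ref{cor-identities}]
If $P$ vanishes on $\fsl_2$, the quadric cone shows that the second statement fails. Assume conversely that $P$ vanishes on $L$ but not on $\fsl_2$. Taylor expansion at a point of $X_L$ embeds $L$ in the Lie algebra of formal vector fields. Its closure $\hat L$ is a transitive linearly compact Lie algebra on which $P$ vanishes.

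By Guillemin's theorem~\cite{Gui68}, $\hat L$ has a finite chain of closed ideals, from $\hat L$ to $0$, in which each successive quotient is either abelian or a completed tensor product of a simple linearly compact Lie algebra with a formal power series ring. By Cartan's classification, see~\cite{Gui70}, such a simple algebra is finite-dimensional or belongs to one of the series $W$, $S$, $H$, $K$. In every case it contains $\fsl_2$. Since identities pass to subquotients, all successive quotients are abelian. So $L$ is solvable, and Theorem~\ref{thm-main}(\ref{it-solv}) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-bases}]
(\ref{it-rank}) Let $A$ be the vector space spanned by the structure functions and their iterated derivatives. If $A$ consists of constants, apply Theorem~\ref{thm-main}(\ref{it-frame}). Otherwise fix $x\in X$ and a non-constant $f\in A$, and let $Y$ be the germ at $x$ of $\{f=f(x)\}$. At a general point $p$ of a component of $Y$, the space $X$ is smooth and $f-f(x)=t^e$ for a coordinate $t$. Every $g\in A$ satisfies $dg\wedge df=0$, so it is a function of $t$ near $p$. It follows that every $g\in A$ is constant on $Y$.

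Choose $i$ with $v_i(t)(p)\neq0$. Then $v_i^e(f)(x)=v_i^e(f)(p)\neq0$. Replacing $f$ by $v_i^{e-1}(f)$, and $Y$ by the new level set, we may assume that $v_i(f)(x)\neq0$. The flow of $v_i/v_i(f)$ identifies the germ of $X$ with the product of $Y$ and a disc, so $Y$ is normal. After a constant change of basis, $v_1(f),\dots,v_{n-1}(f)$ vanish at $x$, and hence on $Y$. Then $v_1,\dots,v_{n-1}$ restrict to a frame of $T_{Y_\sm}$ with constant structure functions. By Theorem~\ref{thm-main}(\ref{it-frame}), $Y$ is smooth, and so is $X$ at $x$.

(\ref{it-affine}) Choose a local basis of $T_X$. Let $\alpha$ be the column of dual forms and $\omega$ the connection matrix. Flatness means $d\omega+\omega\wedge\omega=0$, and absence of torsion means $d\alpha=-\omega\wedge\alpha$. By the two parts of Proposition~\ref{prop-extension}, first $\omega$ and then $\alpha$ extends. We conclude by Lemma~\ref{lem-smooth}.
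\end{proof}

\section{Proof of Theorem~\ref{thm-surface}}

Put $U=X_\sm=X_L$. By Lemma~\ref{lem-subbundle}, the $k$-jets of elements of $L$ span a subbundle of the $k$-th jet bundle of $T_U$, so it suffices to treat a single point $p\in U$. We may thus assume that $X$ has exactly one singular point $x$ and that $v_1,v_2\in L$ is a basis of $T_X$, with dual basis $\alpha_1,\alpha_2$. We will use the following two facts.
\begin{enumerate}
\item[(a)] All vector fields vanish at $x$. Hence $\fg=T_{X,x}/\fm_xT_{X,x}$ is a two-dimensional Lie algebra and a quotient of $L$.
\item[(b)] By Lemma~\ref{lem-smooth}, no $1$-form $\alpha$ that extends satisfies $\alpha(v)=1$ for a vector field $v$ near $x$.
\end{enumerate}
Let $\fh_p\subset\operatorname{End}(T_pX)$ be the Lie algebra of linear parts of elements of $L_p$. By the case $k=1$ above, these algebras form an $L$-invariant subbundle of $\operatorname{End}(T_U)$. It is parallel for the connection $\sum\alpha_i\otimes\sL_{v_i}$, so its fibres are conjugate to each other. We distinguish three cases.

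\medskip
\textsl{Case 1: $\fh_p$ consists of scalars.} Bracketing with $v_1$ and $v_2$ differentiates the leading term of a vector field at $p$. If a non-zero element of $L$ vanished to order at least two, we would therefore find a non-zero homogeneous quadratic field $\xi$ with $\partial\xi/\partial z_i=c_i(z_1\partial_1+z_2\partial_2)$ for $i=1,2$. Comparing mixed derivatives gives $c_1\partial_2=c_2\partial_1$, so $\xi=0$, which is absurd. Thus $\dim L\leq3$. By~(a), $L$ is solvable, contradicting Theorem~\ref{thm-main}.

\medskip
\textsl{Case 2: $\fh_p$ is solvable and does not consist of scalars.} Then $\fh_p$ has one or two invariant lines. These lines form an unramified cover of $U$. A connected component of it extends to a finite normal cover of $X$, by the theorem of Grauert and Remmert. The fields $v_1,v_2$ lift to a basis of the tangent sheaf of this cover. They vanish at the points over $x$, so these points are singular. Passing to the cover, we may assume that there is an $L$-invariant line subbundle $F\subset T_U$. In the frame $v_1,v_2$ it is given by a map $f:U\to\bP^1$.

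The map $f$ is constant on the leaves of $F$. Indeed, if $F$ is locally spanned by $\xi=v_1+\varphi v_2$, then $0=[\xi,\xi]\equiv\xi(\varphi)v_2$ modulo $F$, so $\xi(\varphi)=0$. The other chart of $\bP^1$ is treated symmetrically.

Suppose that a constant combination $v$ of $v_1,v_2$ is transverse to $F$ on a punctured neighbourhood of $x$. The form $\alpha$ with kernel $F$ and $\alpha(v)=1$ satisfies $\iota_vd\alpha=\sL_v\alpha=0$. So it is closed and extends, contradicting~(b). Hence every fibre of $f$ is a curve accumulating at $x$.

After a constant change of basis, $v_1$ spans an ideal of $\fg$. Let $B$ be the closure of the fibre of $f$ on which $v_1$ spans $F$. By the theorem of Remmert and Stein, $B$ is a curve through $x$. Let $B_0$ be a branch of $B$ at $x$; away from $x$ it is a leaf of $F$. The flow $\Phi_\tau$ of any $w\in L$ fixes $x$, preserves $F$, and acts on $\fg$ by $\exp(-\tau\ad w)$. Therefore $(\Phi_\tau)_*v_1=av_1+bv_2$ with $a(x)\neq0$ and $b(x)=0$. This field spans $F$ along the leaf $\Phi_\tau(B_0)\setminus\{x\}$. So $b/a$ is constant there, and hence zero. We conclude that $\Phi_\tau(B_0)\subset B$ for all small $\tau$. Thus every $w\in L$ is tangent to $B_0$, contradicting $U=X_L$.

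\medskip
\textsl{Case 3: $\fh_p$ is not solvable.} Then $\fh_p\supset\fsl_2$. We use the classification of Lie and Cartan, see~\cite{SS65,KN65}. It states that a closed transitive Lie algebra of formal vector fields in two variables with linear isotropy containing $\fsl_2$ is, in suitable formal coordinates, one of the following: the special affine algebra, the affine algebra, the projective algebra $\fsl_3$, the fields of divergence zero, the fields of constant divergence, or all fields. We must show that the closure of $L$ at $p$ is of the last type.

The first three algebras have no two-dimensional quotient and are excluded by~(a). In the next two cases there is a formal volume form $e^\varphi\alpha_1\wedge\alpha_2$ at $p$ for which each $v_i$ has constant divergence $c_i$. After a constant change of basis we may assume that $c_1=0$. Let $\dv$ denote the divergence with respect to $\alpha_1\wedge\alpha_2$. The holomorphic form
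\[
\theta=\sum_i(c_i-\dv v_i)\,\alpha_i
\]
on $U$ has Taylor series $d\varphi$ at $p$. So it is closed, and it extends. The equation $c_1=0$ says that $e^\varphi\alpha_2$ is closed, whence $d\alpha_2=-\theta\wedge\alpha_2$ on $U$. By Proposition~\ref{prop-extension}(\ref{it-linear}), $\alpha_2$ extends. This contradicts~(b) and completes the proof.\qed

\end{document}
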